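\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[comma,sort&compress]{natbib}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\prob}{P}
\newcommand{\Fb}{\overline F}
\newcommand{\Gb}{\overline G}
\newcommand{\one}{\mathbf 1}
\newcommand{\Tn}{\Theta^{(n)}}

\begin{document}

\title[Exact conditions for randomly weighted sums]{Necessary and Sufficient Conditions for the Tail Behavior of Randomly Weighted Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S=\sum_{t\ge1}\Theta_tX_t^+$, where the $X_t$ are identically distributed and pairwise asymptotically independent, and each of them is independent of the nonnegative weights $\{\Theta_t\}$. For a given regularly varying tail of index $-\alpha$, $\alpha>0$, we determine exactly the weights for which $\prob[S>x]\sim\prob[X_1>x]\sum_t\E[\Theta_t^\alpha]$ holds for all such sequences. We also determine exactly the weights for which it holds for the i.i.d.\ sequence. When $\alpha>1$, the first criterion is that the conclusion of Breiman's theorem hold for the single variable $W=\sum_t\Theta_t$. For a power tail it is the finiteness of $\sum_t\E[\Theta_t^\alpha]$, of $\sum_t\E[\Theta_t\log(eW/\Theta_t)]$ or of $\E[W^\alpha]$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

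The same criteria govern the converse problem. Together with a nonvanishing Mellin transform, they are necessary and sufficient for the tail asymptotics of $S$ and of $X_1$ to determine each other. This removes the moments of order $\alpha\pm\epsilon$ from the converse theorem of Hazra and Maulik. We also correct their direct theorem for $\alpha<1$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

Let $\Theta=\{\Theta_t,t\ge1\}$ be nonnegative random weights with an arbitrary joint law. Let $\{X_t,t\ge1\}$ be pairwise asymptotically independent random variables with common distribution function $F$, each independent of $\Theta$. Put
\[
S=\sum_{t=1}^\infty\Theta_tX_t^+,\qquad W=\sum_{t=1}^\infty\Theta_t,\qquad \kappa=\sum_{t=1}^\infty\E[\Theta_t^\alpha],
\]
where $\alpha>0$ is fixed. We write $a(x)\sim b(x)$ if $a(x)/b(x)\to1$ as $x\to\infty$. The tail $\Fb=1-F$ is \textit{regularly varying of index $-\alpha$} if $\Fb(xy)\sim y^{-\alpha}\Fb(x)$ for every $y>0$. For such a tail one expects
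\begin{equation}\label{eq:main}
\prob[S>x]\sim\kappa\,\Fb(x).
\end{equation}
The direct problem is to decide for which weights~\eqref{eq:main} is true. The converse problem is to deduce~\eqref{eq:main} when regular variation is assumed of the tail of $S$ instead of $\Fb$.

For a single weight $V$, relation~\eqref{eq:main} reads
\begin{equation}\label{eq:breiman}
\prob[VX_1>x]\sim\E[V^\alpha]\,\Fb(x).
\end{equation}
This holds if $\E[V^{\alpha+\epsilon}]<\infty$ for some $\epsilon>0$, a result that goes back to \citet{Br}. \citet{DZ} gave four sets of conditions which need only $\E[V^\alpha]<\infty$, at the price of restrictions on $x^\alpha\Fb(x)$ and on the tail of $V$. For the series with i.i.d.\ $X_t$, \citet{RW} proved~\eqref{eq:main} assuming that, for some $\epsilon\in(0,\alpha)$,
\begin{equation}\label{eq:RW}
\begin{aligned}
&\textstyle\sum_t\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}]<\infty, &&\text{if }\alpha<1,\\
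&\textstyle\sum_t\bigl(\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}]\bigr)^{1/(\alpha+\epsilon)}<\infty, &&\text{if }\alpha\ge1.
\end{aligned}
\end{equation}
\citet{ZSW} allowed pairwise asymptotic independence. In that setting, Theorem~3.1 of \citet{HM} imposes a Denisov--Zwart condition on each $\Theta_t$, along with summability conditions in $t$. (We use the numbering of the arXiv version of that paper.)

For i.i.d.\ $X_t$, the second line of~\eqref{eq:RW} was weakened considerably by \citet{HS} and \citet{OC}. For nonnegative $X_t$ and $\alpha>1$, the latter paper needs only the summability in the first line of~\eqref{eq:RW} and $\prob[W>x]=o(\Fb(x))$, and it describes the effect of a heavier $W$. Both papers also cover situations that we do not consider, such as cancellation between signed terms. Randomly stopped sums are treated by \citet{DFK}. Recently \citet{GKPWX} replaced moment assumptions by other sufficient conditions on the tails of the weights, with explicit asymptotics when the weights are products of i.i.d.\ factors.

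The converse problem was studied by \citet{JMRS} for products and for nonrandom weights. Theorem~4.2 of \citet{HM} solves it for random weights which satisfy~\eqref{eq:RW} and
\begin{equation}\label{eq:mellin}
\sum_{t=1}^\infty\E[\Theta_t^{\alpha+i\beta}]\ne0\quad\text{for all }\beta\in\mathbb R.
\end{equation}
\citet{DMRS} obtained multivariate and signed versions of the results of \citet{JMRS}, and \citet{MP} considered Sarmanov dependence. The inverse theorems for random weights in these papers all assume a moment of order greater than $\alpha$.

We give conditions that are both necessary and sufficient. Theorem~\ref{thm:iid} characterizes~\eqref{eq:main} for i.i.d.\ sequences. Theorem~\ref{thm:dep} characterizes the weights for which~\eqref{eq:main} holds for all pairwise asymptotically independent sequences with marginal $F$. Both allow every $\alpha>0$ and every slowly varying factor. For $\alpha>1$, the second criterion is just~\eqref{eq:breiman} for $V=W$, with $\E[W^\alpha]<\infty$. Theorem~\ref{thm:conv} solves the converse problem under the same criteria, and Corollary~\ref{cor:equiv} shows in what sense nothing weaker will do.

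For power tails the criteria involve a single random variable,
\begin{equation}\label{eq:D}
D=\begin{cases}
\bigl(\sum_t\Theta_t^\alpha\bigr)^{1/\alpha},&\alpha<1,\\
\sum_t\Theta_t\log(eW/\Theta_t),&\alpha=1,\\
W,&\alpha>1.
\end{cases}
\end{equation}
Given $\kappa<\infty$, the criterion is $\E[D^\alpha]<\infty$ under asymptotic independence, and $x^\alpha\prob[D>x]\to0$ under independence. The entropy at $\alpha=1$ is the one familiar from the addition of weak $L^1$ functions \citep{SW,Ka}.

Our class of sequences is larger than that of \citet{HM}, who require the whole sequence $\{X_t\}$ to be independent of $\Theta$. The criterion of Theorem~\ref{thm:dep} is exact for their class too if $\alpha\ne1$ or the weights are nonrandom. In the remaining case it is sufficient but not necessary for their class (Remark~\ref{rem:one}), and we have no explicit exact criterion for that class.

Section~\ref{sec:prelim} introduces the conditions and estimates the remainder of the series. Section~\ref{sec:direct} treats the direct problem. It includes a counterexample to Theorem~3.1 of \citet{HM} for $\alpha<1$, and a repair. Section~\ref{sec:conv} treats the converse problem.

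\section{Notation and auxiliary results}\label{sec:prelim}

We assume throughout that $0<\kappa<\infty$, which is needed for~\eqref{eq:main} to make sense. Except in Proposition~\ref{prop:max}, the $X_t$ are nonnegative. A sequence $\{X_t\}$ with common distribution function $F$ is called \textit{admissible} if
\begin{itemize}
\item[(A1)] for each $t$, $X_t$ is independent of the sequence $\Theta$;
\item[(A2)] for $s\ne t$, $\prob[X_s>x,X_t>x]=o(\Fb(x))$ as $x\to\infty$.
\end{itemize}
We regard (A2) as true if $X_1$ is bounded. An \textit{i.i.d.\ sequence} always means one that is independent of $\Theta$ as a whole. Such a sequence is admissible. The probability space may be enlarged whenever needed.

We fix a reference law $G$ on $[0,\infty)$ whose tail is regularly varying of index $-\alpha$, and a variable $Y$ with law $G$, independent of $\Theta$. In the direct problem $G=F$. In the converse problem $G$ can be the law of $S$. The letter $C$ denotes finite positive constants which may change from line to line. By Potter's bounds \citep[Theorem~1.5.6]{BGT}, for each $\epsilon\in(0,\alpha)$,
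\begin{equation}\label{eq:potter}
\Gb(x/u)\le C\,\Gb(x)\,(u^{\alpha-\epsilon}\vee u^{\alpha+\epsilon}),\qquad x\ge1,\ u>0.
\end{equation}
(For $u>x$, use $1\le Cx^{\alpha+\epsilon}\Gb(x)$.) Since $\Gb$ is positive and monotone, $\Fb=O(\Gb)$ implies $\Fb\le C\Gb$ on all of $[0,\infty)$.

For $n\ge1$, let $\Tn_t=\Theta_t\one[t>n\text{ or }\Theta_t>n]$, and write $S=T_n+R_n$ with
\[
T_n=\sum_{t\le n}\Theta_t\one[\Theta_t\le n]X_t,\qquad R_n=\sum_{t\ge1}\Tn_tX_t.
\]
The finite measures $\rho_n=\sum_{t\le n}\prob[\Theta_t\in\cdot\cap(0,n]]$ increase to $\rho=\sum_t\prob[\Theta_t\in\cdot\cap(0,\infty)]$, and $\kappa_n=\int u^\alpha\rho_n(du)$ increases to $\kappa$. A family of nonnegative functions $a_n(x)$ is called \textit{negligible} if
\[
\lim_{n\to\infty}\limsup_{x\to\infty}\frac{a_n(x)}{\Gb(x)}=0.
\]
In that case $a_n(\lambda x)$ is also negligible for each $\lambda>0$.

For a nonrandom sequence $\theta=\{\theta_t\}$ in $[0,\infty)$ with sum $w\in[0,\infty]$, and for $x>0$, define
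\begin{gather*}
N_x(\theta)=\sum_t\Gb(x/\theta_t),\qquad M_x(\theta)=\sum_t\E\Bigl[1\wedge\frac{\theta_tY}x\Bigr],\\
\Psi_x(\theta)=\sum_t\E\Bigl[1\wedge\frac{\theta_t(Y-x/w)^+}x\Bigr]=\sum_t\theta_t\int_{1/w}^{1/w+1/\theta_t}\Gb(xy)\,dy.
\end{gather*}
Here and elsewhere, terms with a zero weight are omitted, and $1/\infty=0$. All three functionals are nondecreasing in $\theta$. By monotone convergence, each is the limit of its values at the finite truncations of $\theta$. Our conditions on the pair $(\Theta,G)$ are the following.
\begin{itemize}
\item[(U)] $\E[1\wedge\Psi_x(\Tn)]$ is negligible.
\item[(I1)] $\E[1\wedge N_x(\Theta)]\sim\kappa\,\Gb(x)$.
\item[(I2)] $\prob[M_x(\Theta)>1]=o(\Gb(x))$.
\end{itemize}
We write (I) for (I1) and (I2) together. Simpler forms of these conditions are given in Section~\ref{sec:direct}.

The first lemma is the usual estimate for finitely many asymptotically independent terms; compare Lemma~2.1 of \citet{DR} and Lemma~4.3 of \citet{HM}.

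\begin{lemma}\label{lem:finite}
Let $\{X_t\}$ be admissible with $\Fb=O(\Gb)$, and put $h_n(x)=\int\Fb(x/u)\rho_n(du)$. For fixed $n$ and $\delta\in(0,1)$,
\[
h_n(x)-o(\Gb(x))\le\prob[T_n>x]\le h_n((1-\delta)x)+o(\Gb(x)).
\]
If $F=G$, then $\prob[T_n>x]/\Gb(x)\to\kappa_n$.
\end{lemma}

\begin{proof}
Let $\xi_t=\Theta_t\one[\Theta_t\le n]X_t$ for $t\le n$. By (A1), $\sum_{t\le n}\prob[\xi_t>x]=h_n(x)$. As $\xi_t\le nX_t$, (A2) shows that two of the $\xi_t$ exceed $\delta x/n$ with probability $o(\Gb(x))$. Bonferroni's inequality now gives the lower bound. If at most one $\xi_t$ exceeds $\delta x/n$ and $T_n>x$, then the largest $\xi_t$ exceeds $(1-\delta)x$. This gives the upper bound. If $F=G$, then $h_n(x)/\Gb(x)\to\kappa_n$ by bounded convergence, and we let $\delta\downarrow0$.
\end{proof}

It is standard that~\eqref{eq:main} follows from a negligible remainder. We need the reverse implication as well.

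\begin{lemma}\label{lem:rem}
An admissible sequence with marginal $G$ satisfies~\eqref{eq:main} if and only if $\prob[R_n>x]$ is negligible.
\end{lemma}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:finite} and
\begin{equation}\label{eq:sandwich}
\prob[T_n>x]\le\prob[S>x]\le\prob[T_n>(1-\delta)x]+\prob[R_n>\delta x].
\end{equation}
For necessity, fix $A>1$. If $R_n>2x$ and $T_n\le Ax$, then the set of $y\in[1,A+1]$ with $T_n\le xy<S$ has length at least one. Hence
\[
\prob[R_n>2x]\le\prob[T_n>Ax]+\int_1^{A+1}\bigl(\prob[S>xy]-\prob[T_n>xy]\bigr)\,dy.
\]
By~\eqref{eq:main}, Lemma~\ref{lem:finite} and bounded convergence,
\[
\limsup_{x\to\infty}\frac{\prob[R_n>2x]}{\Gb(x)}\le\kappa A^{-\alpha}+A(\kappa-\kappa_n).
\]
Let $n\to\infty$ and then $A\to\infty$.
\end{proof}

We record two classical inequalities in the form in which they are used.

\begin{lemma}\label{lem:PZ}
Let $V_t\in[0,1]$ be independent, $V=\sum_tV_t$ and $m=\E[V]\le\infty$.
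\begin{itemize}
\item[(a)] If $m\ge b>0$, then $\prob[V>b/2]\ge b/(4+4b)$.
\item[(b)] For $k>0$, $\prob[V>k]\le(em/k)^k$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $0<m<\infty$, passing to a finite subsum in (a) if necessary. Since $\E[V^2]\le m^2+m$, the Paley--Zygmund inequality gives $\prob[V>m/2]\ge m/(4+4m)$, which implies (a). For (b), use $\E[e^{\lambda V}]\le\exp(m(e^\lambda-1))$ and Markov's inequality with $e^\lambda=1+k/m$.
\end{proof}

The next lemma explains $\Psi_x$. Up to constants, $1\wedge\Psi_x(\theta)$ is the largest tail probability of a weighted sum with marginals $G$. Part (a) is a dual bound of the kind used by \citet{EP}; see \citet{CM} for a related rearrangement inequality.

\begin{lemma}\label{lem:worst}
Let $x>0$.
\begin{itemize}
\item[(a)] Let $Z_t\ge0$ be arbitrarily dependent, with $\prob[Z_t>y]\le K\Gb(y)$ for all $t$ and $y\ge0$, where $K\ge1$. Then $\prob[\sum_t\theta_tZ_t>2x]\le K(1\wedge\Psi_x(\theta))$.
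\item[(b)] If $\theta$ has finite support, there are variables $Z_t$, each with law $G$, such that $\prob[\sum_t\theta_tZ_t>x/2]\ge\frac18(1\wedge\Psi_x(\theta))$. They can be taken to be jointly measurable functions of $\theta$ and a sequence of independent uniform variables.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume $w>0$. Put $a=x/w$ and $V_t=1\wedge(\theta_t(Z_t-a)^+/x)$.

(a) We have $\sum_t\theta_ta\le x$. So $\sum_t\theta_tZ_t>2x$ implies $\sum_t\theta_t(Z_t-a)^+>x$, and hence $\sum_tV_t\ge1$. Also $\E[V_t]=\int_0^1\prob[Z_t>a+vx/\theta_t]\,dv$, so that $\sum_t\E[V_t]\le K\Psi_x(\theta)$. Apply Markov's inequality.

(b) Let $p=\Psi_x(\theta)$, $q=\Gb(a)$ and $r=1\wedge(p\vee q)$. Take independent uniform variables $\xi_0,\xi_1,\dots$ on $(0,1)$ and let $B=[\xi_0<r]$. Set $U_t=r\xi_t$ on $B$ and $U_t=\xi_0$ off $B$. Each $U_t$ is uniform. Put $Z_t=\inf\{y\ge0:\Gb(y)\le U_t\}$. Then $Z_t>y$ if and only if $U_t<\Gb(y)$, so $Z_t$ has law $G$.

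If $p\le q$, then $r=q$. On $B$ every $Z_t$ exceeds $a$, and so $\sum_t\theta_tZ_t>x$. If $p>q$, then $q\le r\le p$, and every $V_t$ vanishes off $B$. Given $B$, the $V_t$ are independent, and their means add up to $p/r\ge1$. Lemma~\ref{lem:PZ}(a) gives $\prob[\sum_tV_t>1/2\mid B]\ge1/8$, while $\sum_t\theta_tZ_t\ge x\sum_tV_t$. In both cases the claim follows from $\prob[B]=r\ge1\wedge p$.
\end{proof}

We next collect the consequences of (I1) and (I2).

\begin{lemma}\label{lem:NM}
\begin{itemize}
\item[(a)] We always have $\liminf_{x\to\infty}\E[1\wedge N_x(\Theta)]/\Gb(x)\ge\kappa$. Condition \textup{(I1)} holds if and only if $\E[1\wedge N_x(\Tn)]$ is negligible. In that case $\prob[N_x(\Theta)>v]=o(\Gb(x))$ for each $v>0$.
\item[(b)] Under \textup{(I)}, $\prob[M_x(\Theta)>v]=o(\Gb(x))$ for each $v>0$, and $\E[1\wedge M_x(\Theta)^k]=o(\Gb(x))$ for each $k>\alpha+2$.
\end{itemize}
\end{lemma}

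\begin{proof}
(a) Fix $n$, and write $N_x(\Theta)=A+B$ with $A=N_x(\Theta-\Tn)$ and $B=N_x(\Tn)$. Then $A\le\eta_x:=n\Gb(x/n)\to0$ and $\E[A]/\Gb(x)\to\kappa_n$. Once $\eta_x\le1/2$,
\[
0\le A+(1\wedge B)-\bigl(1\wedge(A+B)\bigr)\le\eta_x\one[B>1/2]\le2\eta_x(1\wedge B).
\]
Thus $\E[1\wedge N_x(\Theta)]=\E[A]+(1+o(1))\E[1\wedge B]$. Dividing by $\Gb(x)$ and letting $x\to\infty$ and then $n\to\infty$ proves the first two claims. For the third, take $v\le1$. For fixed $n$ and large $x$,
\[
\prob[N_x(\Theta)>v]\le\prob[B>v/2]\le(2/v)\E[1\wedge N_x(\Tn)],
\]
and the right side is negligible.

(b) We omit the argument $\Theta$. For $z\ge0$ and $0<v<1$ we have $1\wedge z\le v(1\wedge(z/v))+\one[z>v]$. Hence $M_x\le vM_{vx}+N_{vx}$, and
\begin{equation}\label{eq:Mv}
\prob[M_x>2v]\le\prob[M_{vx}>1]+\prob[N_{vx}>v].
\end{equation}
For fixed $v$ this is $o(\Gb(x))$, by (I2) and (a). Further, (I) gives $\prob[M_y>1]+\E[1\wedge N_y]\le C\Gb(y)$ for all $y>0$. By Markov's inequality and~\eqref{eq:potter}, the right side of~\eqref{eq:Mv} is therefore at most $Cv^{-1}\Gb(vx)\le Cv^{-\alpha-2}\Gb(x)$, uniformly in $x\ge1$ and $0<v<1$. The last claim follows by dominated convergence from
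\[
\E[1\wedge M_x^k]=\int_0^1ku^{k-1}\prob[M_x>u]\,du.\qedhere
\]
\end{proof}

The final estimate of this section does not require $\Fb$ to be regularly varying, so it serves for both problems.

\begin{proposition}\label{prop:rem}
Let $\{X_t\}$ be admissible with $\Fb=O(\Gb)$. Suppose that \textup{(U)} holds, or that $\{X_t\}$ is i.i.d.\ and \textup{(I)} holds. Then $\prob[R_n>x]$ is negligible.
\end{proposition}

\begin{proof}
By (A1), each $X_t$ has law $F$ given $\Theta$. So Lemma~\ref{lem:worst}(a) gives $\prob[R_n>2x]\le C\E[1\wedge\Psi_x(\Tn)]$, which settles the first case.

In the second case, fix $k>\alpha+2$ and put $V_t=1\wedge(\Tn_tX_t/x)$. Given $\Theta$, these variables are independent, and their means add up to at most $CM_x(\Theta)$. If $R_n>kx$, then either $\Tn_tX_t>x$ for some $t$, or $\sum_tV_t>k$. By the union bound and Lemma~\ref{lem:PZ}(b), both applied given $\Theta$,
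\[
\prob[R_n>kx]\le C\E[1\wedge N_x(\Tn)]+C\E[1\wedge M_x(\Theta)^k].
\]
The right side is negligible by Lemma~\ref{lem:NM}.
\end{proof}

\section{Exact conditions for the tail of the weighted sum}\label{sec:direct}

Unless stated otherwise, $F=G$ in this section. Relation~\eqref{eq:main} implies that $S$ is finite almost surely, so convergence of the series needs no separate proof.

We use Karamata's theorem \citep[Theorem~1.5.11]{BGT} in two forms. If $\alpha<1$, then $\E[1\wedge(Y/y)]=y^{-1}\int_0^y\Gb(z)\,dz\le C\Gb(y)$ for all $y>0$. Hence
\begin{equation}\label{eq:small}
\Psi_x(\theta)\le M_x(\theta)\le CN_x(\theta),\qquad\alpha<1.
\end{equation}
If $\alpha>1$, then $\E[(Y-y)^+]\le Cy\Gb(y)$ for $y\ge1$. For $w\le x$ this gives $\Psi_x(\theta)\le(w/x)\E[(Y-x/w)^+]\le C\Gb(x/w)$, while for $w>x$ we have $\Gb(x/w)\ge\Gb(1)$. Together with Lemma~\ref{lem:worst}(a) for $Z_t\equiv Y$, this yields
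\begin{equation}\label{eq:large}
\Gb(2x/w)\le1\wedge\Psi_x(\theta)\le C\Gb(x/w),\qquad\alpha>1.
\end{equation}

We begin with independent summands.

\begin{theorem}\label{thm:iid}
An i.i.d.\ sequence with marginal $G$ satisfies~\eqref{eq:main} if and only if \textup{(I1)} and \textup{(I2)} hold. If $\alpha<1$, then \textup{(I2)} may be omitted. If $\E[Y]<\infty$, and in particular if $\alpha>1$, then \textup{(I2)} may be replaced by $\prob[W>x]=o(\Gb(x))$.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition~\ref{prop:rem} and Lemma~\ref{lem:rem}. Suppose that~\eqref{eq:main} holds. Then $\prob[R_n>x]$ is negligible by Lemma~\ref{lem:rem}. By independence,
\[
\prob[R_n>x\mid\Theta]\ge1-\exp(-N_x(\Tn))\ge\tfrac12\bigl(1\wedge N_x(\Tn)\bigr),
\]
so Lemma~\ref{lem:NM}(a) gives (I1). For fixed $n$ and large $x$, we have $M_x(\Theta-\Tn)\le n\E[1\wedge(nY/x)]\le1/2$. Then $M_x(\Theta)>1$ implies $M_x(\Tn)\ge1/2$. By Lemma~\ref{lem:PZ}(a), this in turn implies $\prob[R_n>x/4\mid\Theta]\ge1/12$. Hence $\prob[M_x(\Theta)>1]\le12\prob[R_n>x/4]$ for large $x$, and (I2) follows.

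If $\alpha<1$, then (I1) implies (I2) by~\eqref{eq:small} and Lemma~\ref{lem:NM}(a). The last claim follows from Lemma~\ref{lem:NM}(b) and
\[
\Gb(1)\bigl(1\wedge(W/x)\bigr)\le M_x(\Theta)\le\E[Y]\,W/x.\qedhere
\]
\end{proof}

Condition (A2) is not uniform in $s$ and $t$. Terms far out in the series can therefore be strongly dependent up to very high levels. This is the source of the necessity in the next theorem.

\begin{theorem}\label{thm:dep}
The following are equivalent.
\begin{itemize}
\item[(i)] Condition \textup{(U)} holds.
\item[(ii)] Every admissible sequence with marginal $G$ satisfies~\eqref{eq:main}.
\end{itemize}
If $\alpha\ne1$, or if the weights are nonrandom, they are also equivalent to:
\begin{itemize}
\item[(iii)] Every admissible sequence with marginal $G$ which is independent of $\Theta$ as a whole satisfies~\eqref{eq:main}.
\end{itemize}
Moreover, for $\alpha<1$, \textup{(U)} is equivalent to \textup{(I1)}. For $\alpha>1$, it is equivalent to
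\begin{equation}\label{eq:W}
\E[W^\alpha]<\infty\quad\text{and}\quad\prob[WY>x]\sim\E[W^\alpha]\,\Gb(x).
\end{equation}
\end{theorem}

\begin{proof}
Proposition~\ref{prop:rem} and Lemma~\ref{lem:rem} show that (i) implies (ii). Clearly (ii) implies (iii), and the two coincide for nonrandom weights. Let $\tau_m\theta$ denote $\theta$ with its first $m$ entries replaced by zero.

\textit{Step 1: under \textup{(ii)}, the family $\E[1\wedge\Psi_x(\tau_m\Theta)]$, indexed by $m$, is negligible.}
Suppose not. The family decreases in $m$, so there is $\eta>0$ with
\[
\limsup_{x\to\infty}\E[1\wedge\Psi_x(\tau_m\Theta)]/\Gb(x)>\eta\quad\text{for all }m\ge0.
\]
Using monotone convergence, choose inductively integers $0=m_1<m_2<\cdots$ and levels $x_k\ge k$ such that the blocks $B_k=\{m_k+1,\dots,m_{k+1}\}$ satisfy
\[
\E[1\wedge\Psi_{x_k}(\Theta\one_{B_k})]>\eta\,\Gb(x_k).
\]
Apply Lemma~\ref{lem:worst}(b) to each block, with uniform variables independent of $\Theta$. We obtain variables $Z_t$, each having law $G$ given $\Theta$, such that with $\eta'=\eta/8$,
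\begin{equation}\label{eq:block}
\prob\Bigl[\sum_{t\in B_k}\Theta_tZ_t>x_k/2\Bigr]>\eta'\,\Gb(x_k),\qquad k\ge1.
\end{equation}
Choose $y_k<\infty$ so large that~\eqref{eq:block} remains true with $Z_t\wedge y_k$ in place of $Z_t$. For $t\in B_k$, let $Z_t'$ have the law of $Y$ given $Y>y_k$. Take the $Z_t'$ independent of each other and of all previous variables, and set
\[
X_t=Z_t\one[Z_t\le y_k]+Z_t'\one[Z_t>y_k],\qquad t\in B_k.
\]
Each $X_t$ has law $G$ given $\Theta$, so (A1) holds. For $s\ne t$ and large $x$,
\[
\prob[X_s>x,X_t>x]\le\prob[Z_s'>x]\prob[Z_t'>x]=O(\Gb(x)^2),
\]
so (A2) holds. If $m_k\ge n$, then $R_n\ge\sum_{t\in B_k}\Theta_t(Z_t\wedge y_k)$, and thus $\prob[R_n>x_k/2]>\eta'\Gb(x_k)$. Therefore $\prob[R_n>x]$ is not negligible. By Lemma~\ref{lem:rem}, this contradicts (ii).

\textit{Step 2: \textup{(ii)} implies \textup{(i)}.}
Let $\theta$ have finite support and take the $Z_t$ of Lemma~\ref{lem:worst}(b). If $\sum_t\theta_tZ_t>x/2$, then either $\theta_tZ_t>x/(4m)$ for some $t\le m$, or $\sum_{t>m}\theta_tZ_t>x/4$. By Lemma~\ref{lem:worst}(a),
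\[
\tfrac18\bigl(1\wedge\Psi_x(\theta)\bigr)\le\sum_{t\le m}\Gb\Bigl(\frac x{4m\theta_t}\Bigr)+\bigl(1\wedge\Psi_{x/8}(\tau_m\theta)\bigr).
\]
This extends to all $\theta$ by monotone convergence. The sum on the right is at most $m(1\wedge N_{x/(4m)}(\theta))$. Taking $\theta=\Tn$, we get
\[
\tfrac18\E[1\wedge\Psi_x(\Tn)]\le m\E[1\wedge N_{x/(4m)}(\Tn)]+\E[1\wedge\Psi_{x/8}(\tau_m\Theta)].
\]
By (ii) and Theorem~\ref{thm:iid}, (I1) holds. So for fixed $m$ the first term on the right is negligible, by Lemma~\ref{lem:NM}(a). Divide by $\Gb(x)$, and let $x$, $n$ and $m$ tend to infinity in this order. Step~1 gives (U).

\textit{Step 3: the case $\alpha<1$.}
By Theorem~\ref{thm:iid}, (iii) implies (I1). By Lemma~\ref{lem:NM}(a) and~\eqref{eq:small}, (I1) implies (U).

\textit{Step 4: the case $\alpha>1$.}
By the upper bound in~\eqref{eq:large}, the choice $Z_t\equiv Y$ satisfies~\eqref{eq:block} with $\eta'=\eta/C$. With this choice, the sequence built in Step~1 is independent of $\Theta$ as a whole. So is the i.i.d.\ sequence used in Step~2. Hence (iii) implies (i).

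Put $W_n=\sum_t\Tn_t$. By~\eqref{eq:large}, (U) holds if and only if $\prob[W_nY>x]$ is negligible. Suppose it is. Fatou's lemma gives $\E[W_n^\alpha]<\infty$ for some $n$. As $W\le n^2+W_n$, we get $\E[W^\alpha]<\infty$. The variables $W-W_n$ are bounded, so $\prob[(W-W_n)Y>x]/\Gb(x)\to\E[(W-W_n)^\alpha]$, and they increase to $W$. Now~\eqref{eq:W} follows from
\[
\prob[(W-W_n)Y>x]\le\prob[WY>x]\le\prob[(W-W_n)Y>(1-\delta)x]+\prob[W_nY>\delta x].
\]
Conversely, assume~\eqref{eq:W}. Subtracting the contribution of $[W\le K]$ shows that $\prob[WY>x,W>K]/\Gb(x)\to\E[W^\alpha\one[W>K]]$. Therefore
\[
\limsup_{x\to\infty}\frac{\prob[W_nY>x]}{\Gb(x)}\le\E[W^\alpha\one[W>K]]+\E[(W_n\wedge K)^\alpha].
\]
Since $W$ is finite, $W_n\to0$ almost surely. Let $n\to\infty$ and then $K\to\infty$.
\end{proof}

Thus, for $\alpha>1$, any sufficient condition for Breiman's relation, such as those of \citet{DZ}, has to be checked only once, for $W$. No further summability in $t$ is needed. For nonrandom weights and $\alpha>1$, the criterion is $\sum_t\Theta_t<\infty$, whatever the slowly varying factor.

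For real valued summands, both theorems also give the tail of the supremum of the partial sums, with no further condition on the weights.

\begin{proposition}\label{prop:max}
Let $\{X_t\}$ be a real valued admissible sequence such that $X_1^+$ has law $G$ and $\prob[X_1<-x]=o(\Gb(x))$. If $S=\sum_t\Theta_tX_t^+$ satisfies~\eqref{eq:main}, then
\[
\prob\Bigl[\sup_{m\ge1}\sum_{t=1}^m\Theta_tX_t>x\Bigr]\sim\kappa\,\Gb(x).
\]
\end{proposition}

\begin{proof}
The supremum is at most $S$. For the lower bound, fix $m$, $K$ and $\delta>0$. Let $B=[\max_{t\le m}\Theta_t\le K]$ and $A_t=B\cap[\Theta_tX_t>(1+\delta)x]$ for $t\le m$. By (A1), $\prob[A_t]/\Gb(x)\to(1+\delta)^{-\alpha}\E[\Theta_t^\alpha\one_B]$. By (A2), $\prob[A_s\cap A_t]=o(\Gb(x))$ for $s\ne t$. The event $[\min_{t\le m}X_t<-\delta x/(mK)]$ has probability $o(\Gb(x))$, and outside it each $A_t$ implies $\sum_{s\le m}\Theta_sX_s>x$. Apply Bonferroni's inequality, and then let $K\to\infty$, $m\to\infty$ and $\delta\downarrow0$.
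\end{proof}

For power tails the criteria can be evaluated completely. We write $a\asymp b$ if $a/b$ is bounded away from $0$ and $\infty$.

\begin{corollary}\label{cor:power}
Suppose in addition that $\Gb(x)\asymp x^{-\alpha}$ for $x\ge1$, and define $D$ by~\eqref{eq:D}. Then \textup{(U)} holds if and only if $\E[D^\alpha]<\infty$, and \textup{(I)} holds if and only if $x^\alpha\prob[D>x]\to0$.
\end{corollary}

\begin{proof}
Here $\Gb(x/u)\le Cu^\alpha\Gb(x)$ for all $x\ge1$ and $u>0$. So $\E[N_x(\Tn)]\le C(\kappa-\kappa_n)\Gb(x)$, and (I1) holds by Lemma~\ref{lem:NM}(a). If $\alpha<1$, all four statements are true, because $\E[D^\alpha]=\kappa$. If $\alpha>1$, dominated convergence shows that $\E[W^\alpha]<\infty$ implies~\eqref{eq:W}, and the claims follow from Theorems~\ref{thm:iid} and~\ref{thm:dep}.

Let $\alpha=1$, so that $\E[W]=\kappa<\infty$. Write $d(\theta)=\sum_t\theta_t\log(ew/\theta_t)$. Since $\Gb(y)\asymp1/(1+y)$ on $[0,\infty)$, we have, uniformly in $x$ and summable $\theta$,
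\begin{align*}
x\Psi_x(\theta)&\asymp\sum_t\theta_t\log\Bigl(1+\frac w{\theta_t}\cdot\frac x{x+w}\Bigr),\\
xM_x(\theta)&\asymp\sum_t\theta_t\log\Bigl(1+\frac x{\theta_t}\Bigr)=:\ell_x(\theta).
\end{align*}
For $u\ge1$ we have $\frac12\log(eu)\le\log(1+u)\le\log(eu)$. Hence
\[
x\Psi_x(\theta)\le Cd(\theta),\qquad\liminf_{x\to\infty}x\bigl(1\wedge\Psi_x(\theta)\bigr)\ge d(\theta)/C.
\]
If $\E[D]<\infty$, then $\E[d(\Tn)]\le\sum_t\E[\Tn_t\log(eW/\Theta_t)]\to0$ by dominated convergence, and (U) follows. Conversely, (U) and Fatou's lemma give $\E[d(\Tn)]<\infty$ for some $n$. The sequences $\Tn$ and $\Theta-\Tn$ have disjoint supports, and the second has at most $n$ nonzero entries. A probability vector of length $j$ has entropy at most $\log j$, so
\[
D\le d(\Tn)+d(\Theta-\Tn)+W\log2\le d(\Tn)+W\log(2en).
\]
Thus $\E[D]<\infty$.

It remains to treat (I2). From $1+x/\theta_t\le(w/\theta_t)(1+x/w)$ we get $\ell_x(\Theta)\le D+W\log(1+x/W)$. As $W\le D$, the event $[D\le\eta x]$ implies $M_x(\Theta)\le C\eta(1+\log(1+1/\eta))$, which is below one for a small constant $\eta$. So $x\prob[D>x]\to0$ implies (I2). Conversely, if $W\le x/e$, then $\ell_x(\Theta)\ge D$. Hence
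\[
\prob[D>x]\le\prob[W>x/e]+\prob[M_x(\Theta)>1/C].
\]
Under (I) this is $o(1/x)$, by $\E[W]<\infty$ and Lemma~\ref{lem:NM}(b).
\end{proof}

For example, take $\Theta_t=\one[t\le J]$ with $J$ integer valued, and a power tail. Then (U) means $\E[J]<\infty$, $\E[J\log J]<\infty$ or $\E[J^\alpha]<\infty$, according as $\alpha<1$, $\alpha=1$ or $\alpha>1$.

The following conditions do not involve the slowly varying factor at all.

\begin{corollary}\label{cor:moments}
Condition \textup{(U)} holds for every $G$ of index $-\alpha$ if, for some $\epsilon\in(0,\alpha)$,
\begin{equation}\label{eq:moments}
\begin{aligned}
&\textstyle\sum_t\E[\Theta_t^{\alpha-\epsilon}+\Theta_t^{\alpha+\epsilon}]<\infty,&&\text{when }\alpha<1,\\
&\textstyle\E[W^{1+\epsilon}]+\sum_t\E[\Theta_t^{1-\epsilon}]<\infty,&&\text{when }\alpha=1,\\
&\E[W^{\alpha+\epsilon}]<\infty,&&\text{when }\alpha>1.
\end{aligned}
\end{equation}
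In particular it holds under~\eqref{eq:RW}.
\end{corollary}

\begin{proof}
By~\eqref{eq:potter}, \eqref{eq:small} and~\eqref{eq:large}, for $x\ge1$ the ratio $(1\wedge\Psi_x(\theta))/\Gb(x)$ is at most $C\sum_t(\theta_t^{\alpha-\epsilon}+\theta_t^{\alpha+\epsilon})$ if $\alpha<1$, and at most $C(w^{\alpha-\epsilon}+w^{\alpha+\epsilon})$ if $\alpha>1$. If $\alpha=1$, it is at most
\[
C\sum_t\theta_t\int_{1/w}^{2/\theta_t}(y^{-1-\epsilon}+y^{-1+\epsilon})\,dy\le C\Bigl(w^{1+\epsilon}+\sum_t\theta_t^{1-\epsilon}\Bigr).
\]
Put $\theta=\Tn$ and use dominated convergence as $n\to\infty$. Finally, \eqref{eq:RW} implies~\eqref{eq:moments} by Minkowski's inequality.
\end{proof}

\begin{remark}\label{rem:HM}
For $\alpha<1$, Theorem~3.1 of \citet{HM}, as stated in the arXiv version, needs an additional hypothesis on the small weights. Let $\Gb(x)=x^{-\alpha}\log x$ for large $x$, and let $\Theta_t=(t\log^2(t+1))^{-1/\alpha}$. Then $\kappa<\infty$, the weights are bounded, and the slowly varying factor is eventually increasing. So all hypotheses of that theorem hold, with the first Denisov--Zwart condition. However, $\prob[\Theta_tX_t>1]\sim1/(\alpha t\log t)$ as $t\to\infty$. For i.i.d.\ $X_t$, the Borel--Cantelli lemma gives $S=\infty$ almost surely. The step that fails is the bound on the integral over $(0,1]$: uniform convergence of $\Gb(x/u)/\Gb(x)$ to $u^\alpha$ does not bound this ratio by $2u^\alpha$.

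The exact replacement is (I1). A convenient sufficient condition is that $\int_{(0,1]}u^{\alpha-\epsilon}\rho(du)<\infty$ for some $\epsilon\in(0,\alpha)$, and that either $\rho(1,\infty)=0$ or~\eqref{eq:breiman} holds for a variable $V$ whose law is the normalized restriction of $\rho$ to $(1,\infty)$. Indeed, \eqref{eq:potter} then gives $\E[N_x(\Theta)]\sim\kappa\Gb(x)$, and Lemma~\ref{lem:NM}(a) gives (I1).
\end{remark}

\begin{remark}\label{rem:trunc}
The truncation at one in (I1) cannot be dropped. Keep $\alpha<1$ and $G$ as in Remark~\ref{rem:HM}. Let $J\ge1$ be integer valued with $\prob[\log J>z]\sim1/(z\log z)$, and put $\Theta_t=J^{-1/\alpha}\one[t\le J]$. Then $\kappa=1$, and $N_x(\Theta)=\Gb(x)+\alpha^{-1}x^{-\alpha}\log J$ for large $x$. Hence $\E[1\wedge N_x(\Theta)]=\Gb(x)+O(x^{-\alpha}\log\log x)$, and~\eqref{eq:main} holds for every admissible sequence with marginal $G$. Yet $\E[\log J]=\infty$, so $\sum_t\prob[\Theta_tX_t>x]=\infty$ for all $x$. No comparison of $\prob[S>x]$ with this sum can cover such weights.
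\end{remark}

\begin{remark}\label{rem:one}
For $\alpha=1$ and random weights, statement (iii) of Theorem~\ref{thm:dep} does not imply (U). Let $\Gb(x)=1\wedge x^{-1}$. Let $\prob[J=k]$ be proportional to $k^{-3}$ for $k\ge1$, and let $V$ have law $G$ and be independent of $J$. Put $\Theta_t=2^{-J}(V\wedge2^J)\one[t\le2^J]$. Then $W=V\wedge2^J$, $\kappa=\E[1+J\log2]<\infty$ and $\E[D]=\E[(1+J\log2)^2]=\infty$. So (U) fails.

Now let $\{X_t\}$ be as in (iii), and put $A_k=2^{-k}\sum_{t\le2^k}X_t\one[2^{-k-1}x<X_t\le2^kx]$. On $[J=k]$, the event $[S>x]$ implies that $\max_{t\le2^k}X_t>2^kx$ or $WA_k>x/2$. Therefore
\[
x\prob[S>x\mid J=k]\le1+2\E[A_k]\le1+2(2k+1)\log2.
\]
As $R_n=0$ on $[2^J\le n]$, we get $x\prob[R_n>x]\le C\E[J\one[2^J>n]]\to0$. Thus~\eqref{eq:main} holds by Lemma~\ref{lem:rem}.
\end{remark}

\section{Recovering the tail of a summand from the tail of the sum}\label{sec:conv}

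We now assume nothing about $F$, and suppose instead that $\prob[S>x]\sim b\,\Gb(x)$ for some $b\in(0,\infty)$. Any almost surely finite $S$ with a regularly varying tail of index $-\alpha$ fits this description, with $G$ its own law and $b=1$. Conditions (U) and (I) then involve only the weights and the given tail.

\begin{theorem}\label{thm:conv}
Let $\{X_t\}$ be admissible with $\prob[S>x]\sim b\,\Gb(x)$, and assume~\eqref{eq:mellin}.
\begin{itemize}
\item[(a)] If \textup{(U)} holds, then $\Fb$ is regularly varying of index $-\alpha$ and $\prob[S>x]\sim\kappa\Fb(x)$.
\item[(b)] If $\{X_t\}$ is i.i.d., the same conclusion holds if and only if \textup{(I)} holds.
\end{itemize}
\end{theorem}

As in \citet{JMRS}, we study subsequential limits of the rescaled tail of $X_1$. We pass to the limit in $T_n$ first and let $n\to\infty$ afterwards. This avoids integrating Potter's bounds against $\rho$, which is where the moments of order $\alpha\pm\epsilon$ enter in the earlier proofs.

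\begin{lemma}\label{lem:limit}
Let $\{X_t\}$ be admissible, with $\Fb=O(\Gb)$ and $\prob[R_n>x]$ negligible. Suppose that $x_k\to\infty$ and $\Fb(x_ky)/\Gb(x_k)\to g(y)$ for every $y>0$. Put $\gamma(y)=\int g(y/u)\rho(du)$. Then, for $0<y'<y$,
\[
\gamma(y)\le\liminf_{k\to\infty}\frac{\prob[S>x_ky]}{\Gb(x_k)}\le\limsup_{k\to\infty}\frac{\prob[S>x_ky]}{\Gb(x_k)}\le\gamma(y').
\]
\end{lemma}

\begin{proof}
The measure $\rho_n$ is finite and carried by $(0,n]$, where $\Fb(x_ky/u)\le\Fb(x_ky/n)$. By bounded convergence, $h_n(x_ky)/\Gb(x_k)\to\int g(y/u)\rho_n(du)$ for every $y>0$. These limits increase to $\gamma(y)$ as $n\to\infty$. Choose $\delta\in(0,1)$ with $(1-\delta)^2y\ge y'$. By~\eqref{eq:sandwich} and Lemma~\ref{lem:finite},
\[
h_n(x_ky)-o(\Gb(x_k))\le\prob[S>x_ky]\le h_n(x_ky')+\prob[R_n>\delta x_ky]+o(\Gb(x_k)).
\]
Divide by $\Gb(x_k)$, and let $k\to\infty$ and then $n\to\infty$.
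\end{proof}

The second lemma is a cancellation property. That it needs only the moment of order $\alpha$ was shown by \citet[Section~2]{DMRS}, and we include their argument. It rests on the theorem of \citet{Wi}: if a function in $L^1(\mathbb R)$ has a Fourier transform without real zeros, then its translates span a dense subspace of $L^1(\mathbb R)$.

\begin{lemma}\label{lem:wiener}
Assume~\eqref{eq:mellin}. Let $g$ be nonincreasing on $(0,\infty)$, with $0\le g(y)\le Cy^{-\alpha}$ and $\int g(y/u)\rho(du)=by^{-\alpha}$ for all $y>0$. Then $g(y)=(b/\kappa)y^{-\alpha}$ for all $y>0$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image of $u^\alpha\rho(du)$ under the logarithm. It has total mass $\kappa$, and its Fourier transform has no real zeros by~\eqref{eq:mellin}. The bounded function $f(s)=e^{\alpha s}g(e^s)-b/\kappa$ satisfies $f*\mu=0$. Hence $f*(\mu*\varphi)=0$, where $\varphi$ is the standard normal density. Wiener's theorem applies to $\mu*\varphi$ and gives $f=0$ almost everywhere. A monotone function which agrees almost everywhere with a continuous function on $(0,\infty)$ agrees with it everywhere.
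\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
We first dominate $\Fb$, as \citet{HM} do. Choose $t$ and $\eta>0$ with $\prob[\Theta_t>\eta]>0$. By (A1), $\prob[\Theta_t>\eta]\Fb(x)\le\prob[S>\eta x]$, so $\Fb=O(\Gb)$. Under (U), or under (I) in the i.i.d.\ case, Proposition~\ref{prop:rem} shows that $\prob[R_n>x]$ is negligible.

Let $x_k\to\infty$. The functions $y\mapsto\Fb(x_ky)/\Gb(x_k)$ are nonincreasing, and bounded in $k$ for each $y>0$. By Helly's theorem, a subsequence converges at every $y>0$ to a nonincreasing function $g$, and $g(y)\le Cy^{-\alpha}$. Lemma~\ref{lem:limit} gives $\gamma(y)\le by^{-\alpha}\le\gamma(y')$ whenever $y'<y$. Hence $\gamma(y)=by^{-\alpha}$ for all $y$, and Lemma~\ref{lem:wiener} gives $g(1)=b/\kappa$. As $\{x_k\}$ was arbitrary, $\Fb(x)\sim(b/\kappa)\Gb(x)$. This proves (a) and the sufficiency in (b).

For the necessity in (b), suppose that $\prob[S>x]\sim\kappa\Fb(x)$. Then $\Fb\sim(b/\kappa)\Gb$ is regularly varying. By Theorem~\ref{thm:iid}, (I) holds with $F$ as the reference law. Apply Proposition~\ref{prop:rem}, with this reference law, to an i.i.d.\ sequence with marginal $G$. Its remainder is negligible relative to $\Fb$, and hence relative to $\Gb$. By Lemma~\ref{lem:rem} and Theorem~\ref{thm:iid}, (I) holds for $G$.
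\end{proof}

Corollaries~\ref{cor:power} and~\ref{cor:moments} turn this into explicit statements.

\begin{corollary}\label{cor:conv}
Let $\{X_t\}$ be admissible, let $\prob[S>x]$ be regularly varying of index $-\alpha$, and assume~\eqref{eq:mellin}. Then $\Fb(x)\sim\prob[S>x]/\kappa$ in each of the following cases:
\begin{itemize}
\item[(a)] the weights satisfy~\eqref{eq:moments};
\item[(b)] $\prob[S>x]\asymp x^{-\alpha}$ and $\E[D^\alpha]<\infty$.
\end{itemize}
If $\{X_t\}$ is i.i.d.\ and $\prob[S>x]\asymp x^{-\alpha}$, the conclusion holds if and only if $x^\alpha\prob[D>x]\to0$.
\end{corollary}

\begin{remark}
Case (a) contains Theorem~4.2 of \citet{HM}. For $\alpha>1$ it covers, for instance, $\Theta_t=1/(t\log^2(t+1))$, for which~\eqref{eq:RW} fails. For $\alpha<1$, case (b) asks nothing of the weights beyond $\kappa<\infty$ and~\eqref{eq:mellin}.

Theorem~\ref{thm:conv}(b) also sharpens the result of \citet{JMRS} for a single product. Suppose that $VX_1$ has law $G$, that $\E[V^\alpha]<\infty$, and that $\E[V^{\alpha+i\beta}]$ never vanishes. By Theorems~\ref{thm:iid} and~\ref{thm:conv}, relation~\eqref{eq:breiman} holds if and only if $\prob[VY>x]\sim\E[V^\alpha]\Gb(x)$.
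\end{remark}

Condition~\eqref{eq:mellin} cannot be dropped, whatever the slowly varying factor of $\Gb$. The proof adapts the oscillating density of \citet{JMRS}.

\begin{theorem}\label{thm:zero}
Suppose that $\sum_t\E[\Theta_t^{\alpha+i\beta}]=0$ for some real $\beta$. There is a law $F$ on $(0,\infty)$ whose tail is not regularly varying and which has the following properties. If \textup{(I)} holds, the i.i.d.\ sequence with marginal $F$ satisfies $\prob[S>x]\sim\kappa\Gb(x)$. If \textup{(U)} holds, every admissible sequence with marginal $F$ does.
\end{theorem}

\begin{proof}
As $\kappa>0$, we have $\beta\ne0$. Choose $y_0>0$ with $2\Gb(y_0)\le1$. Let $F(dy)=(1+\cos(\beta\log y))\,G(dy)$ on $(y_0,\infty)$, and put the remaining mass at $y_0$. The law of $Y/x$ given $Y>x$ converges weakly to the law with density $\alpha u^{-\alpha-1}$ on $(1,\infty)$. Hence
\[
\frac{\Fb(x)}{\Gb(x)}=1+\operatorname{Re}(\zeta x^{i\beta})+o(1),\qquad\zeta=\frac\alpha{\alpha-i\beta}.
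\]
Since $0<|\zeta|<1$, the ratio $\Fb(e^{\pi/|\beta|}x)/\Fb(x)$ has no limit. So $\Fb$ is not regularly varying.

In either of the two cases, $\prob[R_n>x]$ is negligible by Proposition~\ref{prop:rem}. Given $x_k\to\infty$, pass to a subsequence along which $x_k^{i\beta}$ converges to some $\omega$. Lemma~\ref{lem:limit} applies with $g(y)=y^{-\alpha}(1+\operatorname{Re}(\zeta\omega y^{i\beta}))$, and
\[
\gamma(y)=y^{-\alpha}\Bigl(\kappa+\operatorname{Re}\Bigl(\zeta\omega y^{i\beta}\int u^{\alpha-i\beta}\rho(du)\Bigr)\Bigr)=\kappa y^{-\alpha}.
\]
Thus $\prob[S>x_k]/\Gb(x_k)\to\kappa$ along the subsequence, which proves the claim.
\end{proof}

The direct and converse results combine into one characterization.

\begin{corollary}\label{cor:equiv}
The equivalence
\[
\prob[S>x]\sim\kappa\,\Gb(x)\quad\Longleftrightarrow\quad\prob[X_1>x]\sim\Gb(x)
\]
holds for all admissible sequences if and only if \textup{(U)} and~\eqref{eq:mellin} hold. It holds for all i.i.d.\ sequences if and only if \textup{(I)} and~\eqref{eq:mellin} hold.
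\end{corollary}

\begin{proof}
Assume the stated conditions. The implication from left to right is Theorem~\ref{thm:conv}. The other one follows from Proposition~\ref{prop:rem} and Lemma~\ref{lem:limit} with $g(y)=y^{-\alpha}$. Conversely, assume the equivalence. The implication from right to left gives (U) by Theorem~\ref{thm:dep}, or (I) by Theorem~\ref{thm:iid}. The implication from left to right then gives~\eqref{eq:mellin} by Theorem~\ref{thm:zero}.
\end{proof}

\end{document}
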